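\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem*{ThA}{Superorbit Theorem (corrected form)}
\newtheorem*{ThB}{Supersymplectic Orbit Form Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\sA}{\mathcal A}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\id}{id}
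\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Superorbits by gluing germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Superorbit Theorem of Alldridge, Hilgert, and Wurzbacher, which concerns isotropies and orbits through points with values in a possibly singular superspace $T$. We glue the orbit from the local images of the orbit morphism and recover the isotropy from a fibre, using the inverse function theorem only for ordinary supermanifolds. One implication of the original statement is false: constant rank does not force the whole isotropy to be a Lie supergroup over $T$. We show that the theorem holds for a canonical open subgroup of the isotropy, and determine exactly when this subgroup is the whole isotropy. The Kirillov--Kostant--Souriau form is obtained in the same generality.
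\end{abstract}

\maketitle

\section{Introduction}

Ordinary points do not see the odd directions of a supermanifold $X$. For an action of a Lie supergroup $G$ on $X$, A.~Alldridge, J.~Hilgert, and T.~Wurzbacher \cite{ahw} therefore study the isotropy $G_x$ and the orbit $G\cdot x$ of a point $x:T\longrightarrow X$ with values in any locally finitely generated superspace $T$. Their Superorbit Theorem asserts the equivalence of three conditions: $G_x$ is a Lie supergroup over $T$; the orbit morphism has locally constant rank; the fundamental vector fields span a locally direct summand along $x$. It adds that the orbit then exists and is locally embedded in $T\times X$.

Our aim is a short proof, but a basic example shows that the statement has to be amended first. Let $G=\{\pm1\}$ act on $X=\R$ by multiplication, and take $T=\R$, $x=\id$. The Lie algebra is zero, so the last two conditions hold. However,
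\[
  G_x=(\R\times\{1\})\sqcup\{(0,-1)\}
\]
has an isolated point, so it is not a manifold over $T$. The same happens for connected groups (Example~\ref{ex:counter}). Thus, \emph{the implication from constant rank to the first condition is false}, and the theorem cannot be proved as printed.

The defect lies in the points of $G_x$ through which no local section of $G_x\longrightarrow T$ passes. Once they are discarded, the whole theorem holds. Write $G_T=T\times G$ and $X_T=T\times X$, let $a_x:G_T\longrightarrow X_T$ be the orbit morphism, and let $x^*(\sA_\g)\subseteq x^*(\sT_X)$ be the submodule spanned by the fundamental vector fields.

\begin{ThA}
For any $x:T\longrightarrow X$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The module $x^*(\sA_\g)$ is a locally direct summand of $x^*(\sT_X)$.
\item The morphism $a_x$ has locally constant rank over $T$.
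\item Some open subgroup of $G_x$ is a Lie supergroup over $T$.
\end{enumerate}
Under these conditions, the following statements hold:
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a largest subgroup $G_x^\reg$ as in \textup{(iii)}. Its points are those lying on local sections of $G_x\longrightarrow T$. It represents the restriction of the isotropy functor to supermanifolds over $T$.
\item The quotient $G_T/G_x^\reg$ exists as a supermanifold over $T$, possibly non-separated. It is effective and universal weakly geometric, and $a_x$ induces an equivariant local embedding $G_T/G_x^\reg\longrightarrow T\times X$ over $T$.
\item The full isotropy $G_x$ is a Lie supergroup over $T$ if and only if each of its points lies on a local section. In that case, the quotient in \textup{(b)} is the orbit $G\cdot x$, it is separated over $T$, and the local embedding is injective.
\end{enumerate}
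\end{ThA}

If $G_x$ is a Lie supergroup over $T$, then (iii) is trivially satisfied. So all the conclusions that the original theorem draws from this hypothesis are proved here, as is the equivalence of (i) and (ii), with no restriction on $G$, $X$, or $T$. The original statement holds unchanged if $T$ is a point or if the underlying stabilisers are connected (Corollary~\ref{cor:conn}).

The second main result of Ref.~\cite{ahw} also extends to the quotient in (b).

\begin{ThB}
Let $f$ be a $T$-valued point of $\g^*$ satisfying \textup{(i)--(iii)} for the coadjoint action. Then $G_T/G_f^\reg$ carries a canonical even supersymplectic form over $T$. In particular, so does $G\cdot f$ whenever $G_f$ is a Lie supergroup over $T$.
\end{ThB}

\medskip\noindent
For ordinary points, isotropies and orbits were constructed by B.~Kostant \cite{kostant}, by C.P.~Boyer and O.A.~S\'anchez-Valenzuela \cite{bsv}, and by L.~Balduzzi, C.~Carmeli, and G.~Cassinelli \cite{bcc}. For general $T$, the only earlier treatment known to us is Ref.~\cite{ahw}. It first constructs the isotropy and then divides by it. This takes relative versions of the inverse function theorem, the rank theorem, the closed subgroup theorem, and Godement's theorem on quotients.

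Two observations shorten the argument. First, the coordinates that straighten out $a_x$ already exist on the ordinary supermanifold $X\times G$, and can be pulled back to $T\times G$. So no inverse function theorem over a singular base is needed. Secondly, the local images of $a_x$ are subspaces of one ambient space, so they can be glued by identity maps. This produces the orbit \emph{before} the isotropy, and neither the closed subgroup theorem nor Godement's theorem is needed.

Several of the ideas have ungraded precedents. The local computation is that of the usual proof of the rank theorem. Gluing germs of local images is the classical way to factor a subimmersion, compare N.~Bourbaki \cite[\S5.10]{bourbaki}. For regular Lie groupoids, I.~Moerdijk \cite[Proposition 2.5]{moerdijk} showed that the identity components of the isotropy groups form a smooth bundle. That the full isotropy need not do so is also known in that setting; see the example of J.N.~Mestre recorded by A.~Schmeding \cite[Example 2.6]{schmeding}. Condition (iii) has a counterpart for group schemes in Ref.~\cite[Exp.~VI$_{\mathrm B}$, 3.10]{sga3}. None of these results is used below.

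\medskip\noindent
Section~\ref{sec:frame} fixes the language and lists the facts that we quote. Section~\ref{sec:orbits} contains the proof of the Superorbit Theorem, followed by the counterexamples. Section~\ref{sec:coad} treats the coadjoint action.

\section{A framework for actions over a base}\label{sec:frame}

\subsection{Superspaces and submersions}

As in Ref.~\cite{ahw}, supermanifolds are Hausdorff and may be smooth or analytic, and real, complex, or \emph{cs}. Their functions take values in $\K=\R$ or $\C$. A \emph{space} will be a locally finitely generated superspace. The \emph{points} of a space $Y$ are the elements of its underlying topological space $Y_0$. Morphisms are written in terms of $S$-valued points, for variable $S$.

We quote the following foundational facts from Ref.~\cite{sing}. A \emph{Weil superalgebra} is a finite-dimensional local supercommutative $\K$-algebra with residue field $\K$.
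\begin{enumerate}[label=(S\arabic*)]
\item Being a space is a local property. Spaces admit finite limits, which are compatible with $Y\longmapsto Y_0$ and with the usual products of supermanifolds. Morphisms from a space to a superdomain are given by their coordinate expressions.
\item Spaces are \emph{tidy}: a function whose germ at every point $y$ lies in all powers of $\mathfrak m_y$ is zero. The quotients $\sO_{Y,y}/\mathfrak m_y^N$ are Weil superalgebras.
\item For a Weil superalgebra $A$, we have $\Spec A\times Y=(Y_0,A\otimes\sO_Y)$.
\end{enumerate}
We also use the inverse function theorem for ordinary supermanifolds \cite[Theorem 2.3.1]{leites}, valid in each of the above categories: a morphism with invertible differential at a point is an isomorphism near that point.

\begin{definition}[Submersions]
A morphism of spaces $Y\longrightarrow T$ is a \emph{submersion}, and $Y$ is a \emph{supermanifold over $T$}, if $Y$ is locally isomorphic over $T$ to open subspaces of $T\times\mathbb A^{p|q}$. We call $Y$ \emph{separated over $T$} if distinct points of one fibre have disjoint neighbourhoods in $Y$. A \emph{Lie supergroup over $T$} is a group object in separated supermanifolds over $T$.
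\end{definition}

Submersions are open, are stable under base change, and have local sections through every point. Subspaces of $G_T$ are automatically separated over $T$.

Let $\K[\varepsilon]$ denote the dual numbers, with $\varepsilon$ even or odd. By (S3), a homogeneous vector field along a morphism $S\longrightarrow Y$ is the same as an extension of that morphism to $\Spec\K[\varepsilon]\times S$. Hence, by (S1), the relative tangent sheaf $\sT_{Y/T}$ of a supermanifold over $T$ is locally free on the fibre coordinate derivatives and commutes with base change, and tangent morphisms are given by Jacobian matrices.

The singularities of the base are dealt with by the following lemma.

\begin{lemma}\label{lem:const}
Let $Y$ be a space and $C$ a connected superdomain with coordinates $s$. A function $\zeta$ on $Y\times C$ with $\partial\zeta/\partial s=0$ is the pullback of a function on $Y$.
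\end{lemma}

\begin{proof}
Fix $c\in C_0$. Subtracting the pullback of $\zeta|_{Y\times c}$, we may assume that $\zeta$ vanishes on $Y\times c$. Let $A$ be a Weil superalgebra and $\eta:\Spec A\longrightarrow Y$ a morphism. By (S3), $(\eta\times\id)^\sharp\zeta$ is an $A$-valued function on $C$. Its derivatives vanish, as does its value at $c$, so it is zero. Every morphism $\Spec A\longrightarrow Y\times C$ factors through some $\eta\times\id$. Thus, $\zeta=0$ by (S2).
\end{proof}

\subsection{Isotropies and quotients}

Fix a Lie supergroup $G$ with Lie superalgebra $\g$, an action of $G$ on a supermanifold $X$, a space $T$, and a morphism $x:T\longrightarrow X$. Let $p:G_T\longrightarrow T$ be the projection and $1:T\longrightarrow G_T$ the unit section. The orbit morphism is
\[
  a_x:G_T\longrightarrow X_T,\quad a_x(t,g)=(t,g\cdot x(t)).
\]
The \emph{isotropy} $G_x$ is the inverse image under $a_x$ of the graph $x_T=(\id,x)$. By (S1), it exists as a closed subspace of $G_T$. It is a group over $T$, and represents the \emph{isotropy functor} $S\longmapsto\{(t,g)\in G_T(S)\mid g\cdot x(t)=x(t)\}$ on spaces over $T$.

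A homogeneous $v\in\g$ defines a morphism $e_v:\Spec\K[\varepsilon]\longrightarrow G$ supported at $1$. The derivative of $g\longmapsto ge_v$ is the left-invariant vector field $v$, and that of $\xi\longmapsto e_v\cdot\xi$ is the fundamental vector field $a_v$ on $X$. We set
\[
  \rho:\sO_T\otimes\g\longrightarrow x^*(\sT_X),\quad\rho(v)=x^\sharp\circ a_v,\qquad x^*(\sA_\g)=\im\rho.
\]
The value of $\rho$ at $t\in T_0$ is denoted by $\rho(t):\g\longrightarrow T_{x_0(t)}X$. The next two definitions follow Ref.~\cite{ahw}.

\begin{definition}[Constant rank]
The morphism $a_x$ has \emph{locally constant rank over $T$} if the cokernel of $\sT_{a_x/T}:\sT_{G_T/T}\longrightarrow a_x^*(\sT_{X_T/T})$ is locally free.
\end{definition}

\begin{definition}[Quotients and orbits]
Let $H$ be a subgroup of $G_T$ over $T$. A morphism $\pi:G_T\longrightarrow Q$ of supermanifolds over $T$ is a \emph{weakly geometric quotient} by $H$ if it is the coequaliser, among all superspaces over $T$, of the projection and the multiplication $G_T\times_TH\rightrightarrows G_T$. It is \emph{universal} if it remains a coequaliser after every base change $Q'\longrightarrow Q$, and \emph{effective} if these two morphisms identify $G_T\times_TH$ with $G_T\times_QG_T$. For $H=G_x$, the quotient is the \emph{orbit} $G\cdot x$.
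\end{definition}

A weakly geometric quotient is in particular a categorical one.

\section{Construction of superorbits}\label{sec:orbits}

We first compare conditions (i)--(iii) by linear algebra. We then put $a_x$ into a local normal form and glue its local images.

\subsection{The rank condition}

\begin{lemma}\label{lem:rank}
Conditions \textup{(i)} and \textup{(ii)} are equivalent, and \textup{(iii)} implies \textup{(i)}.
\end{lemma}

\begin{proof}
The left-invariant vector fields identify $\sT_{G_T/T}$ with $\sO_{G_T}\otimes\g$. Differentiating the automorphism $(t,g,\xi)\longmapsto(t,g,g\cdot\xi)$ of $G_T\times X$ with respect to $\xi$, along $\xi=x(t)$, gives an isomorphism $\Lambda:p^*x^*(\sT_X)\longrightarrow a_x^*(\sT_{X_T/T})$. The identity $(ge_v)\cdot x(t)=g\cdot(e_v\cdot x(t))$ says that $\sT_{a_x/T}=\Lambda\circ p^*\rho$. Hence,
\[
  \coker\sT_{a_x/T}\cong p^*\coker\rho.
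\]
Since $p$ has a section, (ii) holds if and only if $\coker\rho$ is locally free. This is (i).

Now let $N\subseteq G_x$ be as in (iii), and let $\kappa:1^*(\sT_{N/T})\longrightarrow\sO_T\otimes\g$ be the differential of $N\longrightarrow G_T$ along the unit section. As $a_x|_N=x_T\circ p$, we have $\rho\circ\kappa=0$. Fix $t\in T_0$. If $v\in\ker\rho(t)$ is homogeneous, then $e_v$ fixes $x_0(t)$. So $(t,e_v)$ is a $\K[\varepsilon]$-valued point of $G_x$, and hence of the open subspace $N$. In other words, $v\in\im\kappa(t)$.

Choose a graded complement $\mathfrak n$ of $\ker\rho(t)$ in $\g$. By Nakayama's lemma, we have $\sO_T\otimes\g=\sO_T\otimes\mathfrak n+\im\kappa$ near $t$. Thus, $\im\rho$ is generated near $t$ by the images of a homogeneous basis of $\mathfrak n$. Their values at $t$ are linearly independent, so they form part of a local basis of $x^*(\sT_X)$. This proves (i).
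\end{proof}

\subsection{The local form of the orbit morphism}

\begin{proposition}\label{prop:local}
Assume \textup{(ii)}. Every point of $G_T$ has an open neighbourhood $W\cong P\times C$ over $T$, with $P$ a supermanifold over $T$ and $C$ a superdomain, such that $a_x|_W$ is the projection onto $P$ followed by an embedding $P\longrightarrow X_T$.
\end{proposition}

\begin{proof}
Translations by elements of $G_0$ commute with $a_x$, so it suffices to consider a point $(t_0,1)$. Put $o=x_0(t_0)$. The differential of $g\longmapsto g\cdot o$ at $1$ is $\rho(t_0)$. Split a coordinate system of $X$ at $o$ into two parts $(y,z)$, so that the functions $y(g\cdot o)$ have independent differentials at $g=1$ and their number is the rank of $\rho(t_0)$. Complete these differentials to a basis of $T_1^*G$ by those of some coordinates $s$ of $G$. Then
\[
  (\xi,g)\longmapsto\bigl(\xi,\,y(g\cdot\xi),\,s(g)\bigr)
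\]
is a morphism of ordinary supermanifolds, defined near $(o,1)\in X\times G$, whose differential at that point is invertible. So it maps a neighbourhood of $(o,1)$ isomorphically onto a product $X'\times B\times C$, with $X'\subseteq X$ open and $B$, $C$ superdomains.

This isomorphism is over $X$, so we may pull it back along $x$. We obtain a neighbourhood $W\cong U\times B\times C$ of $(t_0,1)$, where $U=x^{-1}(X')$, with fibre coordinates $u=y(g\cdot x(t))$ and $s$. In these coordinates,
\[
  a_x(t,u,s)=\bigl(t,u,\zeta(t,u,s)\bigr),\qquad
  \sT_{a_x/T}=\begin{pmatrix}1&0\\ \partial_u\zeta&\partial_s\zeta\end{pmatrix}.
\]
Thus, $\coker\sT_{a_x/T}\cong\mathcal F/\im(\partial_s\zeta)$, where $\mathcal F$ is free on the $\partial/\partial z$. At $(t_0,1)$, the identity block accounts for the entire rank, so $\partial_s\zeta$ has the value zero there. By (ii), $\mathcal F\longrightarrow\mathcal F/\im(\partial_s\zeta)$ is then a surjection of locally free modules of the same rank near $(t_0,1)$, and hence an isomorphism there.

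After shrinking $U$, $B$, and $C$, we therefore have $\partial_s\zeta=0$, with $C$ connected. By Lemma~\ref{lem:const}, $\zeta$ depends only on $(t,u)$. Take $P=U\times B$, embedded as the graph of $\zeta$.
\end{proof}

We regard these $P$ as subspaces of $X_T$ and call them \emph{plaques}.

\subsection{Orbits and isotropies at generalised points}

Until the end of Proposition~\ref{prop:quot}, we assume (ii).

\begin{construction}[The space of germs]
Let $n$ be a point of a neighbourhood $W\cong P\times C$ as above, and let $[n]$ be the germ of the subspace $P\subseteq X_T$ at the point $a_x(n)$. Then \emph{$[n]$ is the smallest germ of a subspace through which $a_x$ factors near $n$}. Indeed, $a_x|_W$ factors through $P$. If $a_x$ factors through $Z$ near $n$, then composing with a section of $W\longrightarrow P$ through $n$ shows that $P\subseteq Z$ near $a_x(n)$. In particular, $[n]$ does not depend on $W$.

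The points at which two plaques have the same germ form an open subspace of both. Glue the plaques along these subspaces. The gluing maps are identities between subspaces of $X_T$, so the cocycle condition is automatic. The result is a supermanifold $Q$ over $T$ whose points are the germs $[n]$, together with a local embedding $\tilde a:Q\longrightarrow X_T$. Since $\tilde a$ is a monomorphism on each plaque, any two morphisms $q,q':S\longrightarrow Q$ satisfy
\begin{equation}\label{eq:rigid}
  \tilde a\circ q=\tilde a\circ q'\ \text{ and }\ q_0=q_0'\quad\Longrightarrow\quad q=q'.
\end{equation}
The projections $W\longrightarrow P\subseteq Q$ all lift $a_x$ and have the underlying map $n\longmapsto[n]$. By \eqref{eq:rigid}, they glue to a surjective submersion
\[
  \pi:G_T\longrightarrow Q,\quad\tilde a\circ\pi=a_x.
\]

Finally, on $G_x$, the morphisms $\pi$ and $\pi\circ1\circ p$ have the same composite with $\tilde a$. As $\tilde a$ is locally injective, the points $(t,h)$ of $G_x$ with $[t,h]=[t,1]$ form an open set. Let $H\subseteq G_x$ be the corresponding open subspace.
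\end{construction}

\begin{proposition}\label{prop:iso}
For any space $S$ over $T$ and any $g,g'\in G_T(S)$ over $T$,
\begin{equation}\label{eq:fibres}
  \pi(g)=\pi(g')\quad\Longleftrightarrow\quad g^{-1}g'\in H(S).
\end{equation}
The space $H$ is a subgroup of $G_x$ and a Lie supergroup over $T$. A point of $G_x$ belongs to $H$ if and only if it lies on a local section of $G_x\longrightarrow T$.
\end{proposition}

\begin{proof}
Either side of \eqref{eq:fibres} implies $a_x(g)=a_x(g')$, or equivalently, $g^{-1}g'\in G_x(S)$. Assume this. Then both sides are conditions on the underlying maps alone, the left by \eqref{eq:rigid} and the right because $H$ is open in $G_x$. So we may take $S$ to be a point. In this case, translation by $g^{-1}$ commutes with $a_x$, so it carries $[g]$ to $[1]$ and $[g']$ to $[g^{-1}g']$. This proves \eqref{eq:fibres}.

By \eqref{eq:fibres}, $H$ is the base change of the submersion $\pi$ along $\pi\circ1:T\longrightarrow Q$, so it is a supermanifold over $T$. It contains the unit, and $h,h'\in H(S)$ implies $\pi(h)=\pi(h')$, whence $h^{-1}h'\in H(S)$. So it is a subgroup.

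As $H\longrightarrow T$ is a submersion, every point of $H$ lies on a local section. Conversely, let $\sigma:U\longrightarrow G_x$ be a local section through $(t,h)$. Right multiplication by $\sigma$ is an automorphism of $U\times G$ that leaves $a_x$ unchanged and sends $(t,1)$ to $(t,h)$. Hence, $[t,h]=[t,1]$.
\end{proof}

\begin{proposition}\label{prop:quot}
The morphism $\pi$ is an effective universal weakly geometric quotient of $G_T$ by $H$. There is a unique action of $G$ on $Q$ for which $\pi$ is equivariant, and $\tilde a$ is equivariant as well. If $H=G_x$, then $\tilde a$ is a monomorphism.
\end{proposition}

\begin{proof}
Effectiveness is \eqref{eq:fibres}. Let $\varphi$ be an $H$-invariant morphism from $G_T$ to any superspace, so that $\varphi(g)=\varphi(g')$ whenever $\pi(g)=\pi(g')$. The morphisms $\varphi\circ\sigma$, for $\sigma$ a local section of $\pi$, agree on overlaps. They glue to a morphism $\bar\varphi$ on $Q$. We have $\bar\varphi\circ\pi=\varphi$ because $\pi\circ\sigma\circ\pi=\pi$, and any factorisation of $\varphi$ must locally equal $\varphi\circ\sigma$. So $\pi$ is the coequaliser. We have used only that $\pi$ is a surjective submersion with $G_T\times_QG_T=G_T\times_TH$, and these properties survive base change.

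In particular, the $H$-invariant morphism $G\times G_T\longrightarrow Q$, $(k,g)\longmapsto\pi(kg)$, descends uniquely to $G\times Q\longrightarrow Q$. Every $S$-valued point of $Q$ lifts to $G_T$, locally on $S$. So the action laws and the equivariance of $\tilde a$ follow from those for $G_T$ and $a_x$.

Let $H=G_x$ and $\tilde a(q)=\tilde a(q')$. Local lifts $g,g'$ of $q,q'$ satisfy $a_x(g)=a_x(g')$, so $g^{-1}g'$ lies in $G_x=H$. By \eqref{eq:fibres}, $q=q'$.
\end{proof}

\begin{proof}[Proof of the Superorbit Theorem]
Lemma~\ref{lem:rank} gives (iii) $\Rightarrow$ (i) $\Leftrightarrow$ (ii), and Proposition~\ref{prop:iso} gives (ii) $\Rightarrow$ (iii). Set $G_x^\reg=H$. If $S$ is a supermanifold over $T$, then each of its points lies on a local section. So by Proposition~\ref{prop:iso}, every morphism $S\longrightarrow G_x$ over $T$ factors through $H$. This proves (a) and the first assertion of (c). Statement (b) and the injectivity in (c) are Proposition~\ref{prop:quot}. A space with an injective morphism over $T$ into $T\times X$ is separated over $T$, because $X$ is Hausdorff.
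\end{proof}

By the proof of Proposition~\ref{prop:local}, the fibre dimensions of $G_x^\reg$ and $G_T/G_x^\reg$ over $t\in T_0$ are $\dim\ker\rho(t)$ and $\dim G-\dim\ker\rho(t)$, respectively.

\begin{corollary}\label{cor:conn}
Suppose that $T$ is a point, or that the stabiliser of $x_0(t)$ in $G_0$ is connected for every $t\in T_0$. Then \textup{(i)--(iii)} hold if and only if $G_x$ is a Lie supergroup over $T$, and $G\cdot x$ then exists.
\end{corollary}

\begin{proof}
If $T$ is a point, every point of $G_x$ is a section. In general, under (i)--(iii), the fibre of $(G_x^\reg)_0$ over $t$ is an open subgroup of the stabiliser of $x_0(t)$. So it is the whole stabiliser if the latter is connected.
\end{proof}

\subsection{Counterexamples}

We now show that the amendments are necessary.

\begin{example}[Constant rank does not suffice]\label{ex:counter}
In the example of the introduction, $G_x\longrightarrow T$ is not open, so it is not a submersion. The coequaliser of the action of $G_x$ on $G_T$ consists of two lines glued at one point. So the orbit does not exist as a manifold either.

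For a connected group, let $G=\mathrm U(1)$ act on the real manifold $X=\C^2$ by $\lambda\cdot(z_1,z_2)=(\lambda z_1,\lambda^2z_2)$, and put $x(t)=(t,1)$ on $T=\R$. The fundamental vector field vanishes nowhere along $x$, so (i) holds. But the points of $G_x$ again form the set $(\R\times\{1\})\sqcup\{(0,-1)\}$.
\end{example}

\begin{remark}
The argument in Ref.~\cite[\S4.3]{ahw} needs the graph of $x$ to lie in the local image of $a_x$ at every point of $G_x$, but verifies this only along the unit section. In the example of the introduction, the local image at $(0,-1)$ is the line $\{(t,-t)\}$, whereas the graph is $\{(t,t)\}$.

One might instead define the isotropy by restricting its functor to supermanifolds over $T$. By (a), constant rank does imply its existence in this weaker sense, but then the converse fails. Let $G=\R$ act on $X=T=\R$ by $g\cdot\xi=e^g\xi$, with $x=\id$. The coordinate $t$ is not a zero divisor on any supermanifold over $T$, so $(e^g-1)t=0$ forces $g=0$. The restricted functor is thus represented by the trivial group, although the rank drops at $t=0$.
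\end{remark}

\begin{example}[A non-separated quotient]
Let $G=\{\pm1\}$ act on $X=\R$ as before, and let $x:\R\longrightarrow\R$ be smooth with zero set $(-\infty,0]$. Then $G_T/G_x^\reg$ consists of two lines identified along $(-\infty,0)$.
\end{example}

\section{The supersymplectic form on coadjoint superorbits}\label{sec:coad}

With the quotient and its action in hand, the classical argument of Kirillov, Kostant, and Souriau applies. Let $X$ be the affine superspace of $\g^*$ with the coadjoint action, let $f:T\longrightarrow X$ satisfy (i)--(iii), and put $Q=G_T/G_f^\reg$. For $v\in\g$, denote by $v_Q$ the fundamental vector field on $Q$, and by $\mu_v$ the pullback along $\tilde a$ of the linear function $\langle\,\cdot\,,v\rangle$ on $X$. Since $G$ acts on the left and $\tilde a$ is equivariant,
\begin{equation}\label{eq:moment}
  [v_Q,w_Q]=-[v,w]_Q,\qquad v_Q(\mu_w)=-\mu_{[v,w]}.
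\end{equation}

\begin{proof}[Proof of the Supersymplectic Orbit Form Theorem]
The $v_Q$ generate $\sT_{Q/T}$, because they are the images of the right-invariant vector fields under the submersion $\pi$. Extend $(v,w)\longmapsto\mu_{[v,w]}$ to an even super-skew $\sO_Q$-bilinear form on $\sO_Q\otimes\g$. By \eqref{eq:moment}, the kernel of $\sO_Q\otimes\g\longrightarrow\sT_{Q/T}$ lies in its radical. So it descends to an even $2$-form $\omega$ over $T$, with
\[
  \omega(v_Q,w_Q)=\mu_{[v,w]},\qquad\omega(\,\cdot\,,w_Q)=-d\mu_w.
\]
As $\tilde a$ is a local embedding, the $d\mu_w$ generate $\Omega^1_{Q/T}$. Thus, $\omega$ defines a surjection $\sT_{Q/T}\longrightarrow\Omega^1_{Q/T}$ of locally free modules of the same rank, and is non-degenerate.

For homogeneous $u,v,w\in\g$, Equation \eqref{eq:moment} and the Jacobi identity give
\[
  (\mathcal L_{u_Q}\omega)(v_Q,w_Q)=-\mu_{[u,[v,w]]}+\mu_{[[u,v],w]}+(-1)^{|u||v|}\mu_{[v,[u,w]]}=0.
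\]
Since $\iota_{u_Q}\omega=\pm d\mu_u$ is closed, Cartan's formula yields $\iota_{u_Q}d\omega=0$ for all $u$. Hence, $d\omega=0$.
\end{proof}

On left-invariant vector fields, $\pi^*\omega$ takes the values
\[
  \bigl\langle\Ad^*(g)f,[\Ad(g)v,\Ad(g)w]\bigr\rangle=\langle f,[v,w]\rangle.
\]
So when $G_f$ is a Lie supergroup over $T$, $\omega$ is the form $\omega_f$ of Ref.~\cite[\S5]{ahw}.

\end{document}
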